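\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\prob}{\mathbf{P}}
\newcommand{\expect}{\mathbf{E}}
\newcommand{\var}{\mathbf{Var}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\nsw}{\mathsf{NSW}}
\newcommand{\lp}{\mathsf{LP}}

\title{Weighted Nash Social Welfare Beyond Submodularity:\\
A Square-Root Law for XOS and Subadditive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the weighted Nash social welfare problem, indivisible items are divided among $n$ agents with weights $w_1+\cdots+w_n=1$ so as to maximize $\prod_i v_i(A_i)^{w_i}$. Constant-factor approximations are known for submodular valuations with arbitrary weights and, given demand queries, for subadditive valuations with equal weights. We settle the remaining case, subadditive valuations with arbitrary weights. There is no constant-factor approximation, and the achievable ratio is governed by $\Lambda(w)=\prod_i (nw_i)^{w_i}\in[1,n]$. For every weight vector $w$ we prove:
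\begin{enumerate}
\item[i)] A randomized polynomial-time algorithm with demand queries achieves an $O(\sqrt{\Lambda(w)})$-approximation for subadditive valuations.
\item[ii)] Every algorithm with polynomially many value, demand and XOS queries has ratio $\Omega(\sqrt{\Lambda(w)/\log n})$, already for fractionally subadditive (XOS) valuations.
\end{enumerate}
In particular, the optimal worst-case ratio is $\sqrt n$ up to a factor $O(\sqrt{\log n})$. We also show that the configuration LP has integrality gap $\Theta(\sqrt{\Lambda(w)})$. The square root comes from overlaying independent copies of a random matching, an adaptation of the ``partitioning with $r$ sets'' argument of Bangachev and Weinberg.
\end{abstract}

\section{Introduction}

\subsection{Motivation}
Suppose that $m$ indivisible items are to be divided among $n$ agents. Agent $i$ has a valuation $v_i$ over bundles and a weight $w_i>0$ that records her entitlement, with $\sum_i w_i=1$. The \emph{weighted Nash social welfare} of an allocation $A=(A_1,\ldots,A_n)$ is
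$$\nsw(A)=\prod_{i=1}^n v_i(A_i)^{w_i}.$$
It is a standard compromise between fairness and efficiency, and its maximizers do not depend on the units in which each agent reports her values.

The approximability of this objective has advanced along two lines. With \emph{equal} weights, constant factors were obtained for additive \cite{CG15}, then submodular \cite{LV21}, and finally subadditive valuations \cite{DLRV24}. The last result uses demand queries, since value queries do not suffice beyond submodularity \cite{BBKS20}. With \emph{arbitrary} weights, constant factors were obtained for additive \cite{FL24} and then submodular valuations \cite{FHLZ25,BFHLZ25}. Both lines lead to the same question, which to our knowledge has remained open:

\begin{quote}
\emph{Does weighted Nash social welfare admit a constant-factor approximation with demand queries when valuations are subadditive, or even XOS?}
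\end{quote}

The best ratio we know of that holds for all weights is $O(n)$ \cite{CGM21}. We answer the question in the negative, and we determine the right ratio for each weight vector up to a factor $O(\sqrt{\log n})$.

\subsection{Results Part I: The approximation ratio}
Define the \emph{skew} of a weight vector by
$$\Lambda(w):=\prod_{i=1}^n (nw_i)^{w_i}.$$
This is the exponential of the relative entropy of $w$ with respect to the uniform distribution. It equals $1$ for equal weights and is at most $nw_{\max}\le n$. It is $\Theta(n)$ when one agent has weight $1-1/n$.\\

\noindent\textbf{Main Result I:} For subadditive valuations there is a randomized polynomial-time $O(\sqrt{\Lambda(w)})$-approximation with value and demand queries (Theorem~\ref{thm:upper}).\\

\noindent\textbf{Main Result II:} For every $w$, any randomized algorithm that makes polynomially many value, demand and XOS queries has ratio $\Omega(\sqrt{\Lambda(w)/\log n})$ on XOS valuations (Theorem~\ref{thm:lower}). This bound needs no complexity assumption.\\

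The algorithm rounds the configuration LP, the relaxation behind the constant-factor results of \cite{FL24,FHLZ25,BFHLZ25}. For this relaxation our bounds match up to a constant: for every $w$, its integrality gap is $\Theta(\sqrt{\Lambda(w)})$ on both XOS and subadditive valuations (Proposition~\ref{prop:gap}).

\subsection{Results Part II: Overlaying random matchings}
However small her weight, every agent must receive something, or the objective is zero. Algorithms therefore match one valuable item to each agent and then distribute the rest. With unequal weights this is costly, because the light agents may take away a large part of the bundle that a heavy agent needs. Two ingredients control the damage.\\

\noindent\textbf{An overlay inequality.} Draw $r$ independent copies of a random matching. Each item of a bundle is either left free by some copy or matched in all $r$ copies. By subadditivity, items of the first kind are worth at most $r$ times what one copy leaves free. Items of the second kind are few, and we compare each of them with the agent's own matched item. Balancing the two terms gives the square root (Proposition~\ref{prop:overlay}).\\

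\noindent\textbf{A lower-tail bound for dependent items.} The overlay inequality bounds an expectation, while a product of values is sensitive to rare bad outcomes. The items left free by a matching are dependent, so the usual concentration inequalities for subadditive functions do not apply. We show that a Poincar\'e inequality suffices (Lemma~\ref{lem:harmonic}), and we sample a matching that satisfies one (Lemma~\ref{lem:matching}).

\subsection{Related Work and Connection to $q$-Partitioning Valuations}

\noindent\textbf{Partitioning with $r$ sets.} Bangachev and Weinberg \cite{BW23} define the $q$-partitioning valuations, a chain of classes running from subadditive to XOS. To analyze posted prices, they draw $r$ independent copies of the set of sold items and classify the items of a bundle by how many copies contain them. Items missed by many copies are covered by the unsold parts of the bundle, and the remaining items form a much sparser set. Their argument extends a two-set argument of D\"utting, Kesselheim and Lucier \cite{DKL20}. Our work relates to it as follows.
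\begin{itemize}
\item We overlay sets of matched items, whose marginals may be arbitrarily close to $1$. We choose $r$ separately for each agent, and we pay for the sparse remainder directly instead of recursing on it.
\item The guarantees in \cite{BW23} improve as $q$ grows. Our upper bound holds for subadditive valuations and our lower bound for XOS valuations, so both apply to every $q$. For this problem the large jump occurs between submodular and XOS valuations.
\end{itemize}

\noindent\textbf{Weighted Nash social welfare.} Before constant factors were available, the known ratios depended on the weights. Garg et al.\ \cite{GHLVV23} obtained $O(nw_{\max})$ for submodular valuations. Brown et al.\ \cite{BLPS24} used relative entropy as the parameter and obtained $O(\Lambda(w)^2)$ for additive valuations. The closest works to ours are \cite{FHLZ25} and \cite{DLRV24}. From \cite{FL24,FHLZ25} we take the configuration LP and the device of reserving one fractional unit of large items for each agent. From \cite{DLRV24} we take the idea of serving agents in repeated rounds of welfare rounding, with later rounds receiving geometrically smaller shares of the items.\\

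\noindent\textbf{Probabilistic tools and query lower bounds.} Our distribution over matchings is the forest rounding used by Asadpour and Saberi \cite{AS10} for max-min allocation. The fact that a subadditive function is within a factor $2$ of a self-bounding one is due to Anagnostides et al.\ \cite{ABLMVZ26}, and we include a short proof. Hiding a random additive clause inside an XOS function is a standard way to defeat value queries \cite{MSV08}. Demand queries overcome it under a budget constraint \cite{BDO12}. Our lower bound uses light agents to impose a partition constraint, under which they do not.

\subsection{Summary and Roadmap}
Section~\ref{sec:prelim} fixes the model and the relaxation. Section~\ref{sec:overlay} proves the overlay inequality. Section~\ref{sec:upper} gives the algorithm, Section~\ref{sec:lower} gives the lower bound, and Section~\ref{sec:conclusion} lists open directions. The appendices solve the relaxation, construct the random matching, and determine the integrality gap.

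\section{Preliminaries}\label{sec:prelim}
Logarithms have base $2$. All valuations $v:2^{[m]}\to\mathbb{R}_{\ge0}$ are monotone and satisfy $v(\emptyset)=0$. We write $v_{ij}=v_i(\{j\})$, and $p(S)=\sum_{j\in S}p_j$ for a vector $p$. In statements about running time, weights and values are rationals of polynomial bit length.\\

\noindent\textbf{Valuation classes and queries.} A valuation is \emph{subadditive} if $v(S\cup T)\le v(S)+v(T)$ for all $S,T$. It is \emph{XOS} if it is a pointwise maximum of nonnegative additive functions, called clauses. A \emph{value query} returns $v(S)$. A \emph{demand query} takes prices $p\in\mathbb{R}^m_{\ge0}$ and returns a maximizer of $v(S)-p(S)$. An \emph{XOS query} returns a clause that attains $v(S)$. Ties are broken by a fixed order.\\

\noindent\textbf{The configuration LP.} Let $\opt$ be the maximum of $\nsw$. By subadditivity, $\opt>0$ exactly when the agents can be matched to distinct items of positive value. This is easy to test, and we assume it holds. The relaxation has a variable $y_{i,S}\ge0$ for every agent $i$ and bundle $S$ with $v_i(S)>0$:
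\begin{equation}\label{eq:lp}
\begin{split}
\max\quad &\lp(y):=\sum_{i,S}w_i\,y_{i,S}\log v_i(S),\ \text{ s.t.}\\
&\sum_S y_{i,S}=1\quad\forall i\in[n],\qquad\qquad \sum_i\sum_{S\ni j}y_{i,S}\le1\quad\forall j\in[m].
\end{split}
\end{equation}

\begin{lemma}\label{lem:solve}
For subadditive valuations, a feasible $y$ with polynomial support and $\lp(y)\ge\log\opt-5$ can be found in polynomial time with value and demand queries.
\end{lemma}

The proof is a standard use of approximate separation and appears in Appendix~\ref{app:lp}. We also need the rounding theorem for ordinary welfare.

\begin{theorem}[\cite{Feige09}]\label{thm:feige}
Let $g_1,\ldots,g_n$ be subadditive. Let $y\ge0$ be given explicitly, with $\sum_Sy_{i,S}\le1$ for all $i$ and $\sum_i\sum_{S\ni j}y_{i,S}\le1$ for all $j$. A randomized polynomial-time algorithm finds disjoint bundles $B_1,\ldots,B_n$ with $\expect[\sum_ig_i(B_i)]\ge\frac12\sum_{i,S}y_{i,S}\,g_i(S)$.
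\end{theorem}

\section{The Overlay Inequality}\label{sec:overlay}
Fix a feasible solution $y$ of \eqref{eq:lp}. We first split it into a fractional matching and a remainder. We then bound how much of the remainder survives when the matching is rounded.

\subsection{Large and Small Items}
Let $S_i$ be a random bundle with $\prob[S_i=S]=y_{i,S}$. Sort the items by decreasing $v_{ij}$, and let $j_i$ be the first item at which the running sum of the marginals $\prob[j\in S_i]$ reaches $1$. Put $b_i:=v_{ij_i}$. Every bundle in the support contains an item of positive value, so $j_i$ exists and $b_i>0$.

The \emph{large part} $L_i$ consists of the items of $S_i$ that precede $j_i$. When $j_i\in S_i$, we also put $j_i$ into $L_i$ according to an independent coin, whose bias is chosen so that $\expect|L_i|=1$. The \emph{small part} is $Y_i:=S_i\setminus L_i$. Define
$$x_{ij}:=\prob[j\in L_i],\qquad x_j:=\sum_ix_{ij},\qquad z_{ij}:=\prob[j\in Y_i],\qquad s_i:=b_i+\expect[v_i(Y_i)].$$
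By construction,
\begin{equation}\label{eq:split}
\sum_jx_{ij}=1,\qquad \sum_iz_{ij}\le1-x_j,\qquad v_{ij}\ge b_i\text{ if }x_{ij}>0,\qquad v_{ij}\le b_i\text{ if }z_{ij}>0.
\end{equation}
Thus $x$ is a fractional matching that saturates the agents. The next lemma replaces the LP objective by a linear function of $x$.

\begin{lemma}\label{lem:linear}
$\lp(y)\le1+\sum_{i,j}w_ix_{ij}\log(s_i+v_{ij})$.
\end{lemma}
\begin{proof}
By subadditivity,
$$v_i(S_i)\le v_i(Y_i)+\sum_{j\in L_i}v_{ij}\le s_i\Big(1+\frac{v_i(Y_i)}{s_i}\Big)\prod_{j\in L_i}\Big(1+\frac{v_{ij}}{s_i}\Big).$$
Take logarithms and expectations. Jensen's inequality gives $\expect[\log(1+v_i(Y_i)/s_i)]\le1$. Since $\sum_jx_{ij}=1$, the other terms add up to $\sum_jx_{ij}\log(s_i+v_{ij})$. Multiply by $w_i$ and sum over $i$.
\end{proof}

\subsection{What a Matching Leaves Free}
For a set $F\subseteq[m]$ of free items, let
$$u_i(F):=\expect_{Y_i}[v_i(Y_i\cap F)].$$
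This is a subadditive valuation with $u_i(\{j\})\le b_i$ for all $j$. Define the \emph{exposure} of agent $i$ to the matching by
$$\kappa_i:=\sum_{j:\,x_j<1}z_{ij}\,\frac{x_j}{1-x_j}.$$

\begin{proposition}\label{prop:overlay}
Let $F$ be any random set with $\prob[j\notin F]=x_j$ for all $j$. Then every agent satisfies
$$s_i\le(1+\sqrt{\kappa_i})\big(b_i+\expect[u_i(F)]\big).$$
Moreover, $\sum_iw_i\log(1+\kappa_i)\le1+\log\Lambda(w)$.
\end{proposition}
\begin{proof}
Let $F_1,\ldots,F_r$ be independent copies of $F$, also independent of $Y_i$. Each item of $Y_i$ lies in some $F_a$ or in none. By subadditivity and \eqref{eq:split},
\begin{equation}\label{eq:overlay}
\tag{Overlay of $r$ matchings}
v_i(Y_i)\le\sum_{a=1}^rv_i(Y_i\cap F_a)+b_i\,\big|Y_i\setminus(F_1\cup\cdots\cup F_r)\big|.
\end{equation}
The last set has expected size $\sum_jz_{ij}x_j^r$. If $z_{ij}>0$ then $x_j<1$, and
$$rx_j^r\le x_j+x_j^2+\cdots+x_j^r\le\frac{x_j}{1-x_j}.$$
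Hence $\expect[v_i(Y_i)]\le r\,\expect[u_i(F)]+b_i\kappa_i/r$. Choose $r=1+\lfloor\sqrt{\kappa_i}\rfloor$, so that $r\le1+\sqrt{\kappa_i}$ and $\kappa_i/r\le\sqrt{\kappa_i}$. Adding $b_i$ to both sides gives the first claim.

By \eqref{eq:split}, $\sum_i\kappa_i\le\sum_jx_j=n$. Jensen's inequality now gives
$$\sum_iw_i\log\frac{1+\kappa_i}{nw_i}\le\log\sum_i\frac{1+\kappa_i}{n}\le1,$$
which is the second claim.
\end{proof}

\section{Main Result I: An $O(\sqrt{\Lambda(w)})$-Approximation}\label{sec:upper}

\begin{theorem}\label{thm:upper}
For subadditive valuations, a randomized polynomial-time algorithm with value and demand queries finds an allocation $A$ with
$$\expect[\log\nsw(A)]\ge\log\opt-\tfrac12\log\Lambda(w)-21.$$
In particular, $\expect[\nsw(A)]\ge\opt/(2^{21}\sqrt{\Lambda(w)})$.
\end{theorem}

We have not optimized the constant. The algorithm has three steps.
\begin{itemize}
\item Compute $y$ by Lemma~\ref{lem:solve}, and split it as in Section~\ref{sec:overlay}.
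\item Round $x$ to a random matching $\sigma$ by Lemma~\ref{lem:matching}. Let $F$ be the set of unmatched items.
\item Choose disjoint sets $R_i\subseteq F$ by Lemma~\ref{lem:small}, and give $A_i=\{\sigma(i)\}\cup R_i$ to agent $i$.
\end{itemize}
Both random steps need a lower-tail estimate, which we develop first.

\subsection{A Probabilistic Detour: Harmonic Means of Subadditive Functions}

\begin{definition}\label{def:mixed}
A random set $X\subseteq[m]$ is \emph{well mixed} if every $\varphi:2^{[m]}\to\mathbb{R}$ satisfies
$$\var[\varphi(X)]\le\expect\Big[\sum_{j\in X}\big(\varphi(X)-\varphi(X\setminus\{j\})\big)^2\Big].$$
\end{definition}

A set that contains each item $j$ independently, with probability $\pi_j$, is well mixed. Indeed, write $D_j=\varphi(X\cup\{j\})-\varphi(X\setminus\{j\})$. The Efron--Stein inequality bounds the variance by $\sum_j\pi_j(1-\pi_j)\expect[D_j^2]$, and the right-hand side above equals $\sum_j\pi_j\expect[D_j^2]$.

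\begin{lemma}\label{lem:harmonic}
Let $X$ be well mixed, let $b>0$, and let $g$ be a subadditive valuation with $g(\{j\})\le b$ for all $j$. Then
$$\expect\Big[\frac1{b+g(X)}\Big]\le\frac4{b+\expect[g(X)]}.$$
\end{lemma}
\begin{proof}
We first pass to a self-bounding function (cf.\ \cite{ABLMVZ26}). Let $G_S(\theta)$ be the expected value of $g$ on a subset of $S$ that keeps each item independently with probability $\theta$. Put $h(S)=\int_0^1G_S(\theta)\,d\theta$. Applying subadditivity to the random subset and its complement in $S$ gives $G_S(\theta)+G_S(1-\theta)\ge g(S)$. Together with monotonicity, this shows
$$g(S)/2\le h(S)\le g(S).$$
All marginal values of $g$ lie in $[0,b]$, so the same holds for $h$. Differentiating one item at a time gives $\sum_{j\in S}\big(G_S(\theta)-G_{S\setminus\{j\}}(\theta)\big)=\theta\,G_S'(\theta)$. Integrating by parts,
$$\sum_{j\in S}\big(h(S)-h(S\setminus\{j\})\big)=\int_0^1\theta\,G_S'(\theta)\,d\theta=g(S)-h(S)\le h(S).$$
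Since $X$ is well mixed, it follows that $\var[h(X)]\le b\,\expect[h(X)]$.

Now let $Z=b+h(X)$ and $\mu=\expect[Z]$. Then $Z\ge b$ and $\var[Z]\le b\mu$. Take expectations in the identity
$$\frac1Z=\frac1\mu-\frac{Z-\mu}{\mu^2}+\frac{(Z-\mu)^2}{\mu^2Z}$$
to obtain $\expect[1/Z]\le2/\mu$. The lemma follows because $b+g(X)\ge Z$ and $\mu\ge(b+\expect[g(X)])/2$.
\end{proof}

The next lemma, proved in Appendix~\ref{app:matching}, supplies a matching to which Lemma~\ref{lem:harmonic} applies.

\begin{lemma}\label{lem:matching}
Let $x$ be a fractional matching that saturates the agents, and let $c_{ij}$ be rational numbers. In polynomial time one can sample an injection $\sigma:[n]\to[m]$ such that, with $F=[m]\setminus\sigma([n])$:
\begin{enumerate}
\item $x_{i\sigma(i)}>0$ for all $i$, and $\expect[\sum_ic_{i\sigma(i)}]\ge\sum_{i,j}c_{ij}x_{ij}$;
\item $\prob[j\notin F]=x_j$ for all $j$;
\item $F$ is well mixed.
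\end{enumerate}
\end{lemma}

\subsection{Distributing the Free Items}

\begin{lemma}\label{lem:small}
For every fixed $F\subseteq[m]$, a randomized polynomial-time algorithm finds disjoint sets $R_1,\ldots,R_n\subseteq F$ with
$$\sum_iw_i\,\expect\Big[\log\Big(1+\frac{s_i}{b_i+v_i(R_i)}\Big)\Big]\le9+\sum_iw_i\log\Big(1+\frac{s_i}{b_i+u_i(F)}\Big).$$
\end{lemma}
\begin{proof}
Put $\tau_i=u_i(F)/4$, which can be computed exactly because $Y_i$ has polynomial support. Call agent $i$ \emph{active} if $\tau_i\ge b_i$. Let $N_i=\{j\in F:v_{ij}\le b_i\}$, so that $Y_i\cap F\subseteq N_i$ always.\\

\noindent\emph{Cutting bundles into pieces.} Fix an active agent $i$ and an outcome of $Y_i$. Repeatedly remove from $Y_i\cap F$ an inclusion-minimal set of value at least $\tau_i$, which we call a piece. Each piece has value at most $\tau_i+b_i\le2\tau_i$, and what is left at the end has value less than $\tau_i$. By subadditivity, there are at least $(v_i(Y_i\cap F)-\tau_i)/(2\tau_i)$ pieces. The expected number of pieces is therefore at least $3/2$.

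Give each piece the probability of the outcome it came from, and scale these masses down so that they sum to $1$. Agent $i$ now has a distribution over subsets of $N_i$ of value at least $\tau_i$, in which item $j$ has marginal at most $z_{ij}$.\\

\noindent\emph{Serving agents in rounds.} In round $k=1,2,\ldots$, consider the active agents not yet served, and let $W$ be their total weight. Apply Theorem~\ref{thm:feige} to their distributions over pieces, with the subadditive valuations
$$g_i(S)=w_i\min\{1,\;v_i(S\cap N_i)/\tau_i\}.$$
The distributions are feasible by \eqref{eq:split} and have total value $W$. We obtain disjoint sets, which we may intersect with the sets $N_i$, of expected total value at least $W/2$.

An agent whose set has $v_i$-value at least $\tau_i/4$ is \emph{served}. We record her set as $B_i$ and put $k_i=k$. If nobody is served, we serve one agent with one of her pieces, so there are at most $n$ rounds. Sets recorded in the same round are disjoint, but sets from different rounds may overlap.

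If $W'$ is the weight served in a round, the total value in that round is at most $W'+(W-W')/4$. Hence $\expect[W']\ge W/3$, conditionally on the earlier rounds. The expected weight still unserved after $k$ rounds is thus at most $(2/3)^k$. Setting $k_i=0$ for inactive agents, we get
\begin{equation}\label{eq:rounds}
\expect\Big[\sum_iw_ik_i\Big]\le\sum_{k\ge0}(2/3)^k=3.
\end{equation}

\noindent\emph{Merging the rounds.} Each item independently chooses round $k\in[n]$ with probability $2^{-k}$, and no round with the remaining probability. For an active agent, let $R_i$ be the set of items of $B_i$ that chose round $k_i$. For an inactive agent, let $R_i=\emptyset$. These sets are disjoint.

Condition on the outcome of the rounds, and let $i$ be active. The set $R_i$ is distributed as one part of a uniformly random partition of $B_i$ into $2^{k_i}$ labeled parts. By subadditivity,
$$\expect[v_i(R_i)]\ge2^{-k_i}v_i(B_i)\ge2^{-k_i-4}u_i(F).$$
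Lemma~\ref{lem:harmonic}, applied to $g(X)=v_i(X\cap B_i)$, gives
$$\expect\Big[\frac1{b_i+v_i(R_i)}\Big]\le\frac{2^{k_i+6}}{b_i+u_i(F)}.$$
This also holds for an inactive agent, since then $b_i+u_i(F)<5b_i$. By Jensen's inequality, still conditionally on the rounds,
$$\expect\Big[\log\Big(1+\frac{s_i}{b_i+v_i(R_i)}\Big)\Big]\le k_i+6+\log\Big(1+\frac{s_i}{b_i+u_i(F)}\Big).$$
Multiply by $w_i$, sum over $i$, and average over the rounds using \eqref{eq:rounds}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
\begin{proof}
Apply Lemma~\ref{lem:matching} with $c_{ij}=w_i\lfloor\log(s_i+v_{ij})\rfloor$, and write $a_i=v_{i\sigma(i)}$. By \eqref{eq:split}, $a_i\ge b_i$. By Lemma~\ref{lem:linear},
\begin{equation}\label{eq:large}
\expect\Big[\sum_iw_i\log(a_i+s_i)\Big]\ge\lp(y)-2.
\end{equation}
Monotonicity gives $v_i(A_i)\ge(a_i+v_i(R_i))/2$. Also, $\frac{a_i+s_i}{a_i+v_i(R_i)}\le1+\frac{s_i}{b_i+v_i(R_i)}$. So in every outcome,
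\begin{equation}\label{eq:pointwise}
\log v_i(A_i)\ge\log(a_i+s_i)-1-\log\Big(1+\frac{s_i}{b_i+v_i(R_i)}\Big).
\end{equation}

The free set $F$ is well mixed and has the marginals required by Proposition~\ref{prop:overlay}. Lemma~\ref{lem:harmonic} with $g=u_i$, followed by that proposition, gives
$$\expect\Big[1+\frac{s_i}{b_i+u_i(F)}\Big]\le1+\frac{4s_i}{b_i+\expect[u_i(F)]}\le5+4\sqrt{\kappa_i}\le8\sqrt{1+\kappa_i}.$$
Now apply Lemma~\ref{lem:small} conditionally on $\sigma$, then Jensen's inequality, and then the second claim of Proposition~\ref{prop:overlay}:
$$\sum_iw_i\,\expect\Big[\log\Big(1+\frac{s_i}{b_i+v_i(R_i)}\Big)\Big]\le9+3+\frac12\sum_iw_i\log(1+\kappa_i)\le13+\frac12\log\Lambda(w).$$
Combining this with \eqref{eq:large} and \eqref{eq:pointwise} yields, for any feasible $y$,
\begin{equation}\label{eq:rounding}
\expect[\log\nsw(A)]\ge\lp(y)-16-\tfrac12\log\Lambda(w).
\end{equation}
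Lemma~\ref{lem:solve} gives the first statement of the theorem. The second follows from Jensen's inequality.
\end{proof}

\section{Main Result II: A Lower Bound for Demand Queries}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $w$ be any weight vector on $n$ agents, and let $t\ge2$ be an even integer. There is a distribution over instances with weights $w$, XOS valuations, at most $2n$ items and $\opt>0$, with the following property. Every randomized algorithm that makes at most $Q$ value, demand and XOS queries outputs an allocation $A$ satisfying
$$\nsw(A)\le5\sqrt{t/\Lambda(w)}\cdot\opt$$
with probability at least $1-(Q+n)e^{-t/6}$.
\end{theorem}

When $Q$ is polynomial in $n$, a choice of $t=O(\log n)$ makes the exceptional probability at most $1/n$. The ratio is then $\Omega(\sqrt{\Lambda(w)/\log n})$, in expectation as well. When $\Lambda(w)=\Theta(n)$ and $0<\varepsilon<1$, even $2^{n^\varepsilon}$ queries leave a ratio of $\Omega(n^{(1-\varepsilon)/2})$.

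We first analyze a single gadget, which contains the whole idea, and then combine gadgets to handle an arbitrary $w$.

\subsection{The Gadget}
A gadget of order $k$ has $tk/2$ disjoint \emph{groups} of $k$ items each. Each group has $k-1$ \emph{guards}. A guard has value $1$ for any bundle that meets her group, and value $0$ for any other bundle. In an allocation with positive Nash social welfare, the guards of a group therefore hold at least $k-1$ of its items.

The gadget has one more agent, its \emph{owner}. Let $\mathcal U$ be the family of all unions of $t$ groups. Let $H$ contain one uniformly random item from each group, chosen independently. Define
$$v^0(S)=\max_{U\in\mathcal U}|S\cap U|,\qquad v^H(S)=\max\Big\{v^0(S),\ \tfrac12|S\cap H|\Big\}.$$
Both functions are XOS. The owner's valuation is $v^H$, and the clause $\frac12|S\cap H|$ comes last in the tie-breaking order.

The guards can spare the set $H$, and $v^H(H)\ge tk/4$. On the other hand, $v^0(S)\le t$ for every set $S$ that they can spare. The next lemma shows that queries rarely reveal $H$.

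\begin{lemma}\label{lem:hidden}
Any fixed value, demand or XOS query receives the same answer from $v^H$ as from $v^0$ with probability at least $1-e^{-t/6}$.
\end{lemma}
\begin{proof}
Fix a nonnegative vector $\alpha$ on the items of the gadget, and let $\beta=\max_{U\in\mathcal U}\alpha(U)$. We claim that if $\beta>0$, then
\begin{equation}\label{eq:hidden}
\prob[\alpha(H)\ge2\beta]\le e^{-t/6}.
\end{equation}
The $t$ groups of largest $\alpha$-mass contribute at most $\beta$ to $\alpha(H)$. Every other group has mass at most $\beta/t$. After multiplying by $t/\beta$, the contributions of these other groups are independent, lie in $[0,1]$, and have mean at most $1/k$ each. Their sum has mean at most $t/2$. By the Chernoff bound, it reaches $t$ with probability at most $e^{-t/6}$. This proves \eqref{eq:hidden}.

For a value or XOS query at $S$, let $\alpha$ be the indicator of $S$, so that $\beta=v^0(S)$. If $\beta=0$, all clauses vanish on $S$ and the answers agree. Otherwise, outside the event in \eqref{eq:hidden}, we have $\frac12|S\cap H|<v^0(S)$, and the answers again agree.

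For a demand query at prices $p$, let $\alpha_j=\max\{1-p_j,0\}$. The maximum utility under $v^0$ is exactly $\beta$. The utility of any bundle under the extra clause is at most
$$\sum_{j\in H}\max\{\tfrac12-p_j,0\}\le\tfrac12\alpha(H).$$
If $\beta>0$, this is less than $\beta$ outside the event in \eqref{eq:hidden}, so $v^H$ and $v^0$ have the same utility-maximizing bundles. If $\beta=0$, every item of the gadget costs at least $1$. The extra clause then gives negative utility to every bundle that meets the gadget, so the maximizing bundles are again the same.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
\begin{proof}
Put $\xi_i=\sqrt{nw_i/t}$ and $k_i=\lfloor\xi_i\rfloor$. Call agent $i$ \emph{heavy} if $k_i\ge5$. A heavy agent has weight at least $50/n$, so there are at most $n/50$ of them.

Make each heavy agent $i$ the owner of her own gadget of order $k_i$, with an independent hidden set $H_i$. This gadget has $tk_i^2/2\le nw_i/2$ items and fewer guards than items. In total we need at most $n/2$ guards, so distinct non-heavy agents can fill these roles. Every remaining agent gets a private item, which she values at $1$ and nobody else values. She values no other item. There are at most $2n$ items.

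Give each heavy agent her hidden set, and give everyone else one item of value $1$. This shows
$$\opt\ge\prod_{i\text{ heavy}}(tk_i/4)^{w_i}.$$

Fix the algorithm's random choices, and run it on the base instance, in which every owner has valuation $v^0$. This fixes at most $Q$ queries and an allocation $A$, none of which depends on the hidden sets. Append the $n$ value queries $v_i(A_i)$. By Lemma~\ref{lem:hidden} and a union bound, with probability at least $1-(Q+n)e^{-t/6}$ all of these queries have the same answers in the random instance.

In that event the algorithm outputs $A$ on the random instance too, and $\nsw(A)$ is the same in both instances. If this number is positive, each owner holds at most one item from each of her groups, so her value is at most $t$. All other values are at most $1$. Therefore
$$\frac{\nsw(A)}{\opt}\le\prod_{i\text{ heavy}}\Big(\frac4{k_i}\Big)^{w_i}\le\prod_{i=1}^n\Big(\frac5{\xi_i}\Big)^{w_i}=5\sqrt{\frac t{\Lambda(w)}}.$$
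The second inequality uses $4/k_i\le5/(k_i+1)\le5/\xi_i$ for heavy agents, and $\xi_i<5$ for the others.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
Weighted Nash social welfare has no constant-factor approximation with polynomially many demand queries once valuations may be XOS. Overlaying independent matchings gives a ratio of $O(\sqrt{\Lambda(w)})$ for all subadditive valuations, and this is nearly optimal for every weight vector. Two questions remain.\\

\noindent\textbf{The logarithmic factor.} Our upper and lower bounds differ by $O(\sqrt{\log n})$. By Proposition~\ref{prop:gap}, an asymptotically better algorithm would need a benchmark stronger than the configuration LP.\\

\noindent\textbf{General communication.} Theorem~\ref{thm:lower} concerns the three standard types of queries. An owner who may send arbitrary messages can simply announce her hidden set. We do not know whether polynomial communication suffices for a constant factor.

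\begin{thebibliography}{ABLMVZ26}\small

\bibitem[ABLMVZ26]{ABLMVZ26} I.~Anagnostides, K.~Bhawalkar, C.~Liaw, A.~Mehta, G.~Velegkas, and W.~Zheng. From compensation design to budget-feasible mechanisms: A constant approximation for subadditive valuations. arXiv:2608.04337, 2026.

\bibitem[ALOV19]{ALOV19} N.~Anari, K.~Liu, S.~Oveis Gharan, and C.~Vinzant. Log-concave polynomials II: High-dimensional walks and an FPRAS for counting bases of a matroid. In \emph{STOC}, 2019.

\bibitem[AS10]{AS10} A.~Asadpour and A.~Saberi. An approximation algorithm for max-min fair allocation of indivisible goods. \emph{SIAM Journal on Computing}, 2010.

\bibitem[BBKS20]{BBKS20} S.~Barman, U.~Bhaskar, A.~Krishna, and R.~G.~Sundaram. Tight approximation algorithms for $p$-mean welfare under subadditive valuations. In \emph{ESA}, 2020.

\bibitem[BDO12]{BDO12} A.~Badanidiyuru, S.~Dobzinski, and S.~Oren. Optimization with demand oracles. In \emph{EC}, 2012.

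\bibitem[BFHLZ25]{BFHLZ25} X.~Bei, Y.~Feng, Y.~Hu, S.~Li, and R.~Zhang. Nash social welfare with submodular valuations: Approximation algorithms and integrality gaps. arXiv preprint, 2025.

\bibitem[BLPS24]{BLPS24} A.~Brown, A.~Laddha, M.~R.~Pittu, and M.~Singh. Approximation algorithms for the weighted Nash social welfare via convex and non-convex programs. In \emph{SODA}, 2024.

\bibitem[BW23]{BW23} K.~Bangachev and S.~M.~Weinberg. $q$-Partitioning valuations: Exploring the space between subadditive and fractionally subadditive valuations. arXiv preprint, 2023.

\bibitem[CG15]{CG15} R.~Cole and V.~Gkatzelis. Approximating the Nash social welfare with indivisible items. In \emph{STOC}, 2015.

\bibitem[CGM21]{CGM21} B.~R.~Chaudhury, J.~Garg, and R.~Mehta. Fair and efficient allocations under subadditive valuations. In \emph{AAAI}, 2021.

\bibitem[DKL20]{DKL20} P.~D\"utting, T.~Kesselheim, and B.~Lucier. An $O(\log\log m)$ prophet inequality for subadditive combinatorial auctions. In \emph{FOCS}, 2020.

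\bibitem[DLRV24]{DLRV24} S.~Dobzinski, W.~Li, A.~Rubinstein, and J.~Vondr\'ak. A constant-factor approximation for Nash social welfare with subadditive valuations. In \emph{STOC}, 2024.

\bibitem[Fei09]{Feige09} U.~Feige. On maximizing welfare when utility functions are subadditive. \emph{SIAM Journal on Computing}, 2009.

\bibitem[FHLZ25]{FHLZ25} Y.~Feng, Y.~Hu, S.~Li, and R.~Zhang. Constant approximation for weighted Nash social welfare with submodular valuations. In \emph{STOC}, 2025.

\bibitem[FL24]{FL24} Y.~Feng and S.~Li. A note on approximating weighted Nash social welfare with additive valuations. In \emph{ICALP}, 2024.

\bibitem[GHLVV23]{GHLVV23} J.~Garg, E.~Husi\'c, W.~Li, L.~A.~V\'egh, and J.~Vondr\'ak. Approximating Nash social welfare by matching and local search. In \emph{STOC}, 2023.

\bibitem[GLS88]{GLS88} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

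\bibitem[LV21]{LV21} W.~Li and J.~Vondr\'ak. A constant-factor approximation algorithm for Nash social welfare with submodular valuations. In \emph{FOCS}, 2021.

\bibitem[MSV08]{MSV08} V.~Mirrokni, M.~Schapira, and J.~Vondr\'ak. Tight information-theoretic lower bounds for welfare maximization in combinatorial auctions. In \emph{EC}, 2008.

\end{thebibliography}

\appendix

\section{Solving the Configuration LP}\label{app:lp}
We begin with a simple form of budgeted maximization with demand queries; see \cite{BDO12} for sharper versions.

\begin{lemma}\label{lem:budget}
Given a subadditive $v$, prices $p\ge0$, a budget $P\ge0$ and a target $V>0$, one demand query suffices to find a set $S$ with $p(S)\le P$ and the following property. If some set $O$ has $p(O)\le P$ and $v(O)\ge V$, then $v(S)\ge V/4$.
\end{lemma}
\begin{proof}
If $P=0$, return all items of price zero. Otherwise let $\lambda=V/(2P)$. Query the demand at prices $\lambda p_j$ for the items with $p_j\le P$, and at prices above $v([m])$ for the other items. Let $D$ be the answer. It contains only items with $p_j\le P$.

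If $p(D)\le P$, return $D$. When $O$ exists, $v(D)\ge v(O)-\lambda p(O)\ge V/2$.

If $p(D)>P$, return a subset $S\subseteq D$ with $P/2\le p(S)\le P$. Such a set is either a single item or is found by adding items of price below $P/2$ one at a time. By subadditivity and the optimality of $D$,
\[v(S)\ge v(D)-v(D\setminus S)\ge\lambda p(S)\ge V/4.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:solve}]
Let $\ell_i(S)=\lfloor\log v_i(S)\rfloor$ whenever $v_i(S)>0$. These integers lie in a known range of polynomial size. Let $\Phi$ be the optimum of \eqref{eq:lp} with $\ell_i(S)$ in place of $\log v_i(S)$, so that $\Phi\ge\log\opt-1$. The dual program has variables $\eta\in\mathbb{R}^n$ and $p\in\mathbb{R}^m_{\ge0}$. It minimizes $\sum_i\eta_i+\sum_jp_j$ subject to $\eta_i+p(S)\ge w_i\ell_i(S)$.

For an integer $\gamma$, run the ellipsoid method \cite{GLS88} on the system
$$p\ge0,\qquad\sum_i\eta_i+\sum_jp_j\le\gamma,\qquad\eta_i+p(S)\ge w_i(\ell_i(S)+3)\quad\text{for all $i$ and $S$ with $v_i(S)>0$}.$$
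Suppose that a point $(\eta,p)$ satisfies the first two conditions. For each agent $i$ and each $k$ in the range with $P:=w_ik-\eta_i\ge0$, apply Lemma~\ref{lem:budget} with $V=2^k$. If it returns a set with $v_i(S)\ge2^{k-2}$, then
$$\eta_i+p(S)\le w_ik<w_i(\ell_i(S)+3),$$
and we have found a violated constraint. If this never happens, then $\eta_i+p(O)>w_i\ell_i(O)$ for all $i$ and all $O$ with $v_i(O)>0$. In that case $(\eta,p)$ is dual feasible, so $\Phi\le\gamma$. We then stop and \emph{accept} $\gamma$.

A run that does not accept ends with polynomially many constraints that are jointly infeasible. No $\gamma<\Phi$ is accepted. Every $\gamma\ge\Phi+3$ is accepted, because the system is then feasible. Binary search therefore finds an integer $\gamma$ that is not accepted while $\gamma+1$ is.

Restrict the primal to the columns generated in the run for $\gamma$, together with the columns of one matching of positive value. This restricted program is feasible. By duality, its optimum with coefficients $w_i(\ell_i(S)+3)$ exceeds $\gamma$. Its optimal solution $y$ thus satisfies
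\[\lp(y)>\gamma-3\ge\Phi-4\ge\log\opt-5.\qedhere\]
\end{proof}

\section{A Matching Whose Free Set Is Well Mixed}\label{app:matching}
A polynomial is \emph{stable} if it does not vanish when all of its variables have positive imaginary part. The \emph{generating polynomial} of a random set $F$ is $\expect[\prod_{j\in F}\zeta_j]$. Suppose that $|F|=d\ge1$ always. The \emph{down-up walk} removes a uniformly random element, leaving a set $T$, and then resamples $F$ conditionally on $F\supseteq T$.

\begin{theorem}[\cite{ALOV19}]\label{thm:alov}
If a distribution over sets of size $d\ge1$ has a stable generating polynomial, then its down-up walk has spectral gap at least $1/d$.
\end{theorem}

The theorem is stated in \cite{ALOV19} for strongly log-concave polynomials. That class contains every homogeneous stable polynomial with nonnegative coefficients.

\begin{proof}[Proof of Lemma~\ref{lem:matching}]
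\emph{Reduction to a forest.} While the support of $x$ contains a cycle, alternately increase and decrease $x$ along the cycle until an edge vanishes. Choose the direction in which $\sum c_{ij}x_{ij}$ does not decrease. This preserves the total at every vertex, so we may assume that the support is a forest.

An edge with $x_e=1$ forms a component by itself. Put it into the matching and delete its endpoints. All remaining edges have $0<x_e<1$. If no agents remain, or if $m=n$, then $F$ is deterministic and part 3 is trivial.\\

\noindent\emph{Sampling.} Root each tree at an item. For a non-root vertex $\nu$ with parent edge $e$, let $\rho_\nu=1-x_e$. For a root, let $\rho_\nu=1$. Process the vertices from the roots downward. A vertex $\nu$ that has not been matched to its parent chooses a child edge $e$ with probability $x_e/\rho_\nu$ and is matched along it. For an agent these probabilities sum to $1$. An item $j$ stays free with the remaining probability $(1-x_j)/\rho_j$.

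By induction on depth, $\nu$ makes a choice with probability $\rho_\nu$, and each edge $e$ is used with probability $x_e$. This proves parts 1 and 2.\\

\noindent\emph{Stability.} Let $M$ be a matching in the forest that saturates the agents and leaves the set $F$ free. Its probability is $\prod_{e\in M}x_e\prod_{j\in F}(1-x_j)$, divided by the product of $\rho_\nu$ over the vertices that make a choice. The vertices that make no choice are exactly the lower endpoints of the edges of $M$. So the probability of $M$ is proportional to
$$\prod_{e\in M}x_e(1-x_e)\prod_{j\in F}(1-x_j).$$

Let $C$ be the matrix indexed by the remaining agents and items, with $C_{ij}=\sqrt{x_{ij}(1-x_{ij})}$. In a forest, the agents can be matched onto a given set $J$ of items in at most one way. Hence the squared minor $\det(C_J)^2$ equals $\prod_{e\in M}x_e(1-x_e)$ for that matching $M$, and it is $0$ if there is no such matching. In particular, $C$ has full row rank. By the Cauchy--Binet formula,
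$$f(\zeta):=\det\big(C\,\mathrm{diag}(\zeta)\,C^{\top}\big)=\sum_J\det(C_J)^2\prod_{j\in J}\zeta_j.$$
When all $\zeta_j$ have positive imaginary part, the symmetric matrix $C\,\mathrm{diag}(\zeta)\,C^\top$ has positive definite imaginary part, so it is nonsingular. Thus $f$ is stable.

The map $\zeta\mapsto-1/\z	eta$ preserves the upper half-plane, so $f(-1/\zeta)\prod_j\zeta_j$ is stable too. Up to sign, this polynomial is $\sum_J\det(C_J)^2\prod_{j\notin J}\zeta_j$. Replacing each $\zeta_j$ by $(1-x_j)\zeta_j$ turns it into a positive multiple of the generating polynomial of $F$. Scaling variables by nonnegative numbers preserves stability whenever the result is nonzero (for a zero factor, by Hurwitz's theorem). So Theorem~\ref{thm:alov} applies to $F$ with $d=m-n$.\\

\noindent\emph{The variance bound.} Let $T$ be $F$ with a uniformly random element removed. The Dirichlet form of the down-up walk at $\varphi$ is $\expect[\var[\varphi(F)\mid T]]$. A variance is at most the mean squared distance from any constant, and $\varphi(T)$ is constant given $T$. Therefore
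$$\var[\varphi(F)]\le d\,\expect\big[\var[\varphi(F)\mid T]\big]\le d\,\expect\big[(\varphi(F)-\varphi(T))^2\big]=\expect\Big[\sum_{j\in F}\big(\varphi(F)-\varphi(F\setminus\{j\})\big)^2\Big],$$
which is part 3.
\end{proof}

\section{The Integrality Gap}\label{app:gap}

\begin{proposition}\label{prop:gap}
Fix any weight vector $w$. The supremum of $2^{\lp(y)}/\opt$, over instances with weights $w$ and feasible solutions $y$ of \eqref{eq:lp}, lies between $\sqrt{\Lambda(w)/8}$ and $2^{16}\sqrt{\Lambda(w)}$. This holds both for XOS and for subadditive valuations.
\end{proposition}
\begin{proof}
The upper bound follows from \eqref{eq:rounding}.

For the lower bound, put $\xi_i=\sqrt{nw_i/2}$ and $k_i=\lfloor\xi_i\rfloor$, and call $i$ heavy if $k_i\ge2$. There are at most $n/8$ heavy agents. Create $k_i$ groups of $k_i$ items for each heavy agent $i$, and let $v_i(S)$ be the largest number of items that $S$ contains from one of her groups. Assign $k_i-1$ guards to each group, as in Section~\ref{sec:lower}. This uses at most $n/2$ non-heavy agents. Every remaining agent values only a private item, at $1$.

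In an allocation with positive Nash social welfare, a heavy agent holds at most one item from each group. Hence $\opt=1$. In the LP, let each heavy agent take each of her groups with mass $1/k_i$, and let each of her guards take each item of the guarded group with mass $1/k_i$. The remaining agents take their private items. This solution is feasible, and
\[2^{\lp(y)}=\prod_{i\text{ heavy}}k_i^{w_i}\ge\prod_{i=1}^n(\xi_i/2)^{w_i}=\sqrt{\Lambda(w)/8}.\qedhere\]
\end{proof}

\end{document}
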